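\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof of the fixed-domain limit theorems for cross validation in the exponential model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the leave-one-out cross validation estimator of the microergodic parameter of an Ornstein--Uhlenbeck process observed on $[0,1]$. Bachoc, Lagnoux and Nguyen showed that it is strongly consistent and asymptotically normal, with a variance that depends on the design. We derive both results from one deterministic inequality: on every bounded path, the estimator is within $O(1/n)$ of a single quadratic form, truncated to the parameter range. This form is distributed as a weighted sum of independent chi-square variables, so that the Borel--Cantelli lemma and Lyapunov's theorem finish the proof. The argument needs no condition on the spacings and a weaker condition on the parameter set. It also gives the bounds on the asymptotic variance and the original results for an unknown mean function.
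\end{abstract}

\section{Introduction}\label{sec:intro}

In Kriging \cite{Ste99,RW06}, the covariance function is usually selected from a parametric family, either by maximum likelihood (ML) or by cross validation (CV) \cite{ZW10,Bac13}. When the observation points fill a bounded domain, only the microergodic parameters of the family can be estimated consistently \cite{Ste99,Zha04}. For the exponential covariance $\sigma^2e^{-\theta|s-t|}$ on an interval, the microergodic parameter is $\theta\sigma^2$. Ying \cite{Yin91} proved that its ML estimator is strongly consistent and asymptotically normal. For the Mat\'ern family, asymptotic normality was obtained with a fixed range parameter in \cite{DZM09,WL11}, and with an estimated one in \cite{KS13}.

The corresponding theorems for CV with the logarithmic score are due to Bachoc, Lagnoux and Nguyen \cite{BLN17}. Following the plan of \cite{Yin91}, they write the score in terms of the innovations of the process and estimate the resulting sums one by one, using Taylor expansions in several spacings and a strong law for triangular arrays. They then expand the derivative of the score in the same way, and apply a central limit theorem for dependent variables. Related later work concerns composite likelihoods \cite{BBV19,BL20} and CV for the scale of a Brownian kernel \cite{NKKM25}. We know of no other proof of the theorems of \cite{BLN17}.

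In this paper, we prove these theorems without expanding the score. Let $R_\theta$ be the correlation matrix of the observations. The matrix $\theta R_\theta^{-1}$ has large entries, but it is diagonally dominant, and the absolute values of the entries of its $\theta$-derivative have a bounded sum. These two facts show, path by path, that $\theta$ and $\sigma^2$ act on the score only through their product, up to a term with bounded derivatives. We may therefore replace $\theta$ by its true value. At that value the standardized leave-one-out residuals have a tridiagonal correlation matrix, whose eigenvalues lie in $[0,2]$, again by diagonal dominance. Both limit theorems then reduce to statements on sums of independent variables.

Several ingredients are known. The leave-one-out formulas are those of Dubrule \cite{Dub83}, and the tridiagonal form of $R_\theta^{-1}$ is classical; both are used in \cite{BLN17}. For a fixed correlation function, the CV variance estimator is treated as a Gaussian quadratic form in \cite{Bac13,GS21}, where the latter reference gives the covariance of the residuals. Diagonalizing a quadratic form is also the route to the ML limit theorem in \cite{WL11}. The strategy of comparing an estimated range with a fixed one is that of \cite{KS13}, where it rests on a monotonicity property of the likelihood. Bounds on the $\theta$-derivatives of the leave-one-out coefficients appear, for quasi-uniform designs, in \cite[Lemma 1]{DZM09}, and the boundedness of the path controls some of the remainders in \cite{Yin91,BLN17}. What we add is the pathwise bound of Proposition \ref{prop:approx}, valid for every design, and the resulting proof.

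Section \ref{sec:CV} defines the estimators. Sections \ref{sec:cons} and \ref{sec:AN} state the consistency and asymptotic normality results, and Section \ref{sec:reg} extends them to an unknown mean. Section \ref{sec:ccl} contains some final remarks. The proofs are gathered in Section \ref{sec:proofs}; they use no result from \cite{BLN17}. Statement numbers in \cite{BLN17} refer to its arXiv version.

\section{The setting and the cross-validation estimators}\label{sec:CV}

Let $Y$ be a centered Gaussian process on $[0,1]$, with continuous paths and covariance function $\sigma_0^2e^{-\theta_0|s-t|}$, where $\theta_0,\sigma_0^2>0$. For each $n\geq4$, we are given deterministic points $0=s_1<\dots<s_n=1$, which may change arbitrarily with $n$. We write
\[
\Delta_i=s_i-s_{i-1},\qquad y_i=Y(s_i),\qquad y=(y_1,\dots,y_n)^\top,\qquad M=\sup_{[0,1]}|Y|<\infty .
\]

Let $\hat Y_{\theta,-i}$ and $\hat\sigma^2_{\theta,\sigma^2,-i}$ be the conditional mean and variance of $y_i$ given $(y_j)_{j\neq i}$, computed under the covariance function $\sigma^2e^{-\theta|s-t|}$. The logarithmic score is
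\begin{equation}\label{eq:score}
S_n(\theta,\sigma^2)=\sum_{i=1}^n\left[\log\hat\sigma^2_{\theta,\sigma^2,-i}+\frac{(y_i-\hat Y_{\theta,-i})^2}{\hat\sigma^2_{\theta,\sigma^2,-i}}\right].
\end{equation}
Fix $0<a\leq A<\infty$ and $0<b\leq B<\infty$, and let $J=[a,A]\times[b,B]$. The CV estimator $(\hat\theta,\hat\sigma^2)$ is any measurable minimizer of $S_n$ over $J$. The minimum is attained because $S_n$ is smooth on $(0,\infty)^2$. We set
\[
m=\theta\sigma^2,\qquad m_0=\theta_0\sigma_0^2,\qquad \hat m=\hat\theta\hat\sigma^2,
\]
so that $m$ ranges over $[ab,AB]$.

Two further estimators are studied in \cite{BLN17}. For a fixed $\sigma_1^2>0$, the minimizer $\hat\theta_1$ of $S_n(\cdot,\sigma_1^2)$ over $[a,A]$ estimates $\theta_1=m_0/\sigma_1^2$. For a fixed $\theta_2>0$, the minimizer $\hat\sigma_2^2$ of $S_n(\theta_2,\cdot)$ over $[b,B]$ estimates $\sigma_2^2=m_0/\theta_2$. They are the special cases $b=B=\sigma_1^2$ and $a=A=\theta_2$ of the estimator above.

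\section{Consistency}\label{sec:cons}

Consider the standardized leave-one-out residuals at the true parameter, and their rescaled mean square:
\[
\xi_i=\frac{y_i-\hat Y_{\theta_0,-i}}{\hat\sigma_{\theta_0,\sigma_0^2,-i}},\qquad T_n=\frac{m_0}{n}\sum_{i=1}^n\xi_i^2 .
\]
All our results follow from the next inequality, in which $\Pi(x)$ is the point of $[ab,AB]$ nearest to $x$.

\begin{proposition}[Pathwise approximation]\label{prop:approx}
There is a constant $K$, depending only on $J$ and $\theta_0$, such that for every $n$, every design, every path and every minimizer,
\begin{equation}\label{eq:approx}
|\hat m-\Pi(T_n)|\leq\frac{K(1+M^2)}{n}.
\end{equation}
\end{proposition}

\begin{theorem}[Consistency]\label{th:cons}
If $ab\leq\theta_0\sigma_0^2\leq AB$, then $\hat\theta\hat\sigma^2\to\theta_0\sigma_0^2$ almost surely. In particular, $\hat\theta_1\to\theta_1$ almost surely if $\theta_1\in[a,A]$, and $\hat\sigma_2^2\to\sigma_2^2$ almost surely if $\sigma_2^2\in[b,B]$.
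\end{theorem}

This is \cite[Theorem 3.2]{BLN17}, without the assumption $\max_i\Delta_i\to0$ made there.

\section{Asymptotic normality}\label{sec:AN}

As in \cite{BLN17}, the limiting variance is expressed through
\begin{equation}\label{eq:tau}
\tau_n^2=\frac2n\sum_{i=3}^{n-1}\left[\left(\frac{\Delta_{i+1}}{\Delta_i+\Delta_{i+1}}+\frac{\Delta_{i-1}}{\Delta_{i-1}+\Delta_i}\right)^2+\frac{2\Delta_i\Delta_{i+1}}{(\Delta_i+\Delta_{i+1})^2}\right].
\end{equation}

\begin{theorem}[Central limit theorem]\label{th:AN}
If $ab<\theta_0\sigma_0^2<AB$, then
\[
\frac{\sqrt n}{\theta_0\sigma_0^2\tau_n}\,(\hat\theta\hat\sigma^2-\theta_0\sigma_0^2)\xrightarrow[n\to\infty]{\mathcal D}\mathcal N(0,1).
\]
In particular, the same limit holds for $\sqrt n(\hat\theta_1-\theta_1)/(\theta_1\tau_n)$ if $\theta_1\in(a,A)$, and for $\sqrt n(\hat\sigma_2^2-\sigma_2^2)/(\sigma_2^2\tau_n)$ if $\sigma_2^2\in(b,B)$.
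\end{theorem}

\begin{remark}
In \cite[Theorem 4.1]{BLN17}, it is assumed that $\max_i\Delta_i\to0$ and that $m_0$ lies strictly between $aB$ and $Ab$. The second assumption implies $ab<m_0<AB$, so Theorem \ref{th:AN} contains that result. Our condition cannot be relaxed: if it fails, $\hat m-m_0$ takes values on one side of zero only.
\end{remark}

The proof also identifies $\tau_n^2$, and recovers the bounds of \cite[Proposition 4.3]{BLN17}.

\begin{proposition}\label{prop:var}
The covariance matrix $C$ of $\xi=(\xi_1,\dots,\xi_n)^\top$ satisfies
\[
n\leq\tr C^2\leq2n\qquad\text{and}\qquad n\tau_n^2=2\tr C^2+O(1).
\]
Hence $2\leq\liminf\tau_n^2\leq\limsup\tau_n^2\leq4$.
\end{proposition}

\section{Extension to regression models}\label{sec:reg}

Suppose now that we observe $z_i=y_i+\sum_{k=1}^p\beta_{0k}f_k(s_i)$, where the functions $f_k$ are known and $\beta_0\in\mathbb R^p$ is not. Define $\bar S_n$ as in \eqref{eq:score}, with $y_i-\hat Y_{\theta,-i}$ replaced by the error of the best linear unbiased predictor of $z_i$ from $(z_j)_{j\neq i}$, and with $\hat\sigma^2_{\theta,\sigma^2,-i}$ replaced by the variance of this error. Both are computed under $(\theta,\sigma^2)$. Let $(\check\theta,\check\sigma^2)$ minimize $\bar S_n$ over $J$. The following result contains \cite[Theorems 6.1 and 6.2]{BLN17}.

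\begin{theorem}\label{th:reg}
Assume that $\max_i\Delta_i\to0$ and that $f_1,\dots,f_p$ are linearly independent elements of $C^2([0,1])$. Then, for all large $n$, the estimator $(\check\theta,\check\sigma^2)$ exists and $\check\theta\check\sigma^2$ satisfies \eqref{eq:approx}, with the same $T_n$ and a constant that also depends on the $f_k$. The conclusions of Theorems \ref{th:cons} and \ref{th:AN} hold for $\check\theta\check\sigma^2$, under the same conditions on $J$.
\end{theorem}

\section{Concluding remarks}\label{sec:ccl}

By Proposition \ref{prop:var}, $\tau_n^2$ is asymptotically twice the mean square of $n$ eigenvalues that lie in $[0,2]$ and have mean $1$. The value $2$, which is the ML variance \cite{Yin91}, is reached when they concentrate at $1$, that is, when the residuals are nearly uncorrelated. The value $4$ is reached when they concentrate at $0$ and $2$. Designs of both kinds are constructed in \cite[Proposition 4.5]{BLN17}.

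Lemma \ref{lem:lip} below does not require a tridiagonal matrix, which is why an unknown mean is easy to handle. It does require the absolute row sums to be comparable to the diagonal entries. We have not examined whether such a property holds for other covariance models.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and auxiliary results}\label{ssec:aux}

The letter $K$, and the constants implicit in $O(\cdot)$, depend only on $J$ and $\theta_0$ (and on the $f_k$ in Section \ref{ssec:reg}). They may change from line to line. For a matrix or a vector, $|\cdot|_1$ is the sum of the absolute values of all entries. This norm is submultiplicative.

Let $R_\theta=(e^{-\theta|s_i-s_j|})_{i,j}$ and $P_\theta=\theta R_\theta^{-1}$. Under $(\theta,\sigma^2)$, the precision matrix of $y$ is $P_\theta/m$. Completing the square in $y_i$ in the Gaussian density gives
\begin{equation}\label{eq:loo}
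y_i-\hat Y_{\theta,-i}=\frac{(P_\theta y)_i}{(P_\theta)_{ii}},\qquad \hat\sigma^2_{\theta,\sigma^2,-i}=\frac{m}{(P_\theta)_{ii}}.
\end{equation}
For a matrix $P$ with positive diagonal, put $L(P)=\sum_i\log P_{ii}$ and $Q(P)=\sum_i(Py)_i^2/P_{ii}$. Then
\begin{equation}\label{eq:SLQ}
S_n(\theta,\sigma^2)=n\log m-L(P_\theta)+\frac{Q(P_\theta)}{m},\qquad nT_n=Q(P_{\theta_0}).
\end{equation}

By the Markov property,
\[
x^\top R_\theta^{-1}x=x_1^2+\sum_{i=2}^n\frac{(x_i-e^{-\theta\Delta_i}x_{i-1})^2}{1-e^{-2\theta\Delta_i}},\qquad x\in\mathbb R^n.
\]
Let $g(t)=t\coth t$ and $h(t)=t/\sinh t$, with $g(0)=h(0)=1$. Reading off the coefficients, we see that $P_\theta$ is symmetric and tridiagonal, with
\begin{equation}\label{eq:P}
2(P_\theta)_{ii}=c_i+c_{i+1},\qquad 2(P_\theta)_{i-1,i}=-d_i,
\end{equation}
where
\[
c_1=c_{n+1}=\theta,\qquad c_i=\frac{g(\theta\Delta_i)}{\Delta_i},\qquad d_i=\frac{h(\theta\Delta_i)}{\Delta_i}\qquad(2\leq i\leq n).
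\]
These formulas also define $P_\theta$ at $\theta=0$.

\begin{lemma}\label{lem:P}
For $0\leq\theta\leq\max(A,\theta_0)$ and all $i$,
\[
(P_\theta)_{ii}\geq\frac1{2\max_j\Delta_j}\geq\frac12,\qquad \sum_j|(P_\theta)_{ij}|\leq2(P_\theta)_{ii},\qquad|\partial_\theta P_\theta|_1\leq K.
\]
\end{lemma}

\begin{proof}
Since $0<h\leq1\leq g$, we have $0<d_i\leq1/\Delta_i\leq c_i$ for $2\leq i\leq n$. This gives the first two claims. The functions $g$ and $h$ are smooth and even, so $|g'(t)|+|h'(t)|\leq Kt$ for $0\leq t\leq\max(A,\theta_0)$. As $\sum_i\Delta_i=1$,
\[
|\partial_\theta P_\theta|_1\leq1+\sum_{i=2}^n\big(|g'(\theta\Delta_i)|+|h'(\theta\Delta_i)|\big)\leq1+K\sum_{i=2}^n\Delta_i\leq K.\qedhere
\]
\end{proof}

Call a matrix $P$ \emph{admissible} if $P_{ii}\geq1/2$ and $\sum_j|P_{ij}|\leq3P_{ii}$ for all $i$. (The factor $3$ leaves room for Section \ref{ssec:reg}.)

\begin{lemma}\label{lem:lip}
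Along a differentiable curve $t\mapsto P$ of admissible matrices, with derivative $\dot P$,
\[
\Big|\frac{d}{dt}L(P)\Big|\leq2|\dot P|_1,\qquad\Big|\frac{d}{dt}Q(P)\Big|\leq15M^2|\dot P|_1.
\]
\end{lemma}

\begin{proof}
The residuals $r_i=(Py)_i/P_{ii}$ satisfy $|r_i|\leq3M$, and
\[
\frac{d}{dt}L(P)=\sum_i\frac{\dot P_{ii}}{P_{ii}},\qquad\frac{d}{dt}Q(P)=2\sum_{i,j}r_i\dot P_{ij}y_j-\sum_ir_i^2\dot P_{ii}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}\label{ssec:approx}

By Lemmas \ref{lem:P} and \ref{lem:lip}, and the mean value theorem between $\theta$ and $\theta_0$, we have for $\theta\in[a,A]$
\begin{equation}\label{eq:key}
|\partial_\theta L(P_\theta)|+|\partial_\theta Q(P_\theta)|+|Q(P_\theta)-nT_n|\leq K(1+M^2).
\end{equation}
Differentiating \eqref{eq:SLQ} gives
\begin{align*}
\frac{m\sigma^2}{n}\,\partial_{\sigma^2}S_n&=m-\frac{Q(P_\theta)}n,\\
\frac{m\theta}{n}\,\partial_\theta S_n&=m-\frac{Q(P_\theta)}n+\frac\theta n\big(\partial_\theta Q(P_\theta)-m\,\partial_\theta L(P_\theta)\big).
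\end{align*}
By \eqref{eq:key}, everywhere on $J$, both right-hand sides are within $\varepsilon_n=K(1+M^2)/n$ of $m-T_n$.

Suppose that $\hat m>\Pi(T_n)$. Then $\hat m>ab$, so one of the two coordinates of $(\hat\theta,\hat\sigma^2)$ can be decreased without leaving $J$. By minimality, the corresponding partial derivative of $S_n$ is nonpositive, whence $\hat m\leq T_n+\varepsilon_n$. Also $\Pi(T_n)<AB$, which forces $T_n\leq\Pi(T_n)$. Thus $\hat m\leq\Pi(T_n)+\varepsilon_n$. If $\hat m<\Pi(T_n)$, one coordinate can be increased, and the same argument gives $\hat m\geq\Pi(T_n)-\varepsilon_n$. \qed

\subsection{Proof of Proposition \ref{prop:var}}\label{ssec:var}

Let $P=P_{\theta_0}$, and let $D$ be its diagonal part. By \eqref{eq:loo}, $\xi=(m_0D)^{-1/2}Py$. Since $y$ has covariance matrix $m_0P^{-1}$, we get
\[
C=D^{-1/2}PD^{-1/2}.
\]
This matrix is positive definite with unit diagonal. It is similar to $D^{-1}P$, whose absolute row sums are at most $2$ by Lemma \ref{lem:P}. Its eigenvalues therefore satisfy
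\begin{equation}\label{eq:eig}
0<\lambda_k\leq2,\qquad\sum_k\lambda_k=n,\qquad\text{and hence}\qquad n\leq\sum_k\lambda_k^2\leq2n.
\end{equation}

Next, by \eqref{eq:P},
\[
\tr C^2=n+2\sum_{i=2}^nC_{i-1,i}^2,\qquad C_{i-1,i}^2=\frac{d_i^2}{(c_{i-1}+c_i)(c_i+c_{i+1})}\leq1.
\]
Put $u_i=\Delta_{i+1}/(\Delta_i+\Delta_{i+1})$ and let $3\leq i\leq n-1$. Replacing each $c_j$ and $d_j$ by $1/\Delta_j$ turns the last fraction into $u_i(1-u_{i-1})$. Each replacement is a multiplication by $e^{O(\Delta_j)}$, because $g(0)=h(0)=1$. So $C_{i-1,i}^2=u_i(1-u_{i-1})+O(\Delta_{i-1}+\Delta_i+\Delta_{i+1})$, and
\begin{equation}\label{eq:trace}
\tr C^2=n+2\sum_{i=3}^{n-1}u_i(1-u_{i-1})+O(1).
\end{equation}
On the other hand, the bracket in \eqref{eq:tau} equals
\[
(u_i+1-u_{i-1})^2+2u_i(1-u_i)=1+2u_i(1-u_{i-1})+(1-u_{i-1})^2-(1-u_i)^2.
\]
The last two terms telescope, so $n\tau_n^2/2$ is also equal to the right-hand side of \eqref{eq:trace}. \qed

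\subsection{Proof of Theorems \ref{th:cons} and \ref{th:AN}}\label{ssec:limit}

Let $U_n=n(T_n/m_0-1)=\sum_i\xi_i^2-n$. Diagonalizing $C$ shows that $U_n$ has the law of
\[
\sum_{k=1}^n\lambda_k(N_k^2-1),
\]
where the $N_k$ are independent standard normal variables. By \eqref{eq:eig}, the summands are centered with uniformly bounded fourth moments, and $\Var U_n=2\tr C^2\geq2n$.

It follows first that $\E U_n^4=O(n^2)$. For each $\epsilon>0$, the probabilities $\mathbb P(|U_n|>\epsilon n)$ are thus summable, and $T_n\to m_0$ almost surely by the Borel--Cantelli lemma. If $m_0\in[ab,AB]$, then $\Pi(T_n)\to m_0$ as well, and \eqref{eq:approx} gives Theorem \ref{th:cons}.

Second, Lyapunov's condition holds, since the sum of the fourth moments divided by $(\Var U_n)^2$ is $O(1/n)$. As $\Var U_n\sim n\tau_n^2$ by Proposition \ref{prop:var}, $U_n/(\sqrt n\,\tau_n)$ converges in distribution to $\mathcal N(0,1)$. If $m_0\in(ab,AB)$, then almost surely $\Pi(T_n)=T_n$ for all large $n$, and \eqref{eq:approx} gives
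\[
\frac{\sqrt n}{m_0\tau_n}(\hat m-m_0)-\frac{U_n}{\sqrt n\,\tau_n}\longrightarrow0\quad\text{almost surely.}
\]
Theorem \ref{th:AN} follows by Slutsky's lemma. In both theorems, the claims on $\hat\theta_1$ and $\hat\sigma_2^2$ are the cases $b=B$ and $a=A$. \qed

\subsection{Proof of Theorem \ref{th:reg}}\label{ssec:reg}

Let $F=(f_k(s_i))_{i,k}$, $G_\theta=F^\top P_\theta F$, $H_\theta=P_\theta FG_\theta^{-1}F^\top P_\theta$ and $\bar P_\theta=P_\theta-H_\theta$. We use the following formulas of Dubrule \cite{Dub83}. If $F$ keeps rank $p$ when its $i$th row is deleted, then the error of the best linear unbiased predictor of $z_i$ is $(\bar P_\theta z)_i/(\bar P_\theta)_{ii}$, and its variance under $(\theta,\sigma^2)$ is $m/(\bar P_\theta)_{ii}$.

By linear independence, $\sup_t|\sum_k\beta_kf_k(t)|\geq2\kappa\|\beta\|$ for some $\kappa>0$ and all $\beta\in\mathbb R^p$. The $f_k$ are Lipschitz, and every $t$ is within $\max_j\Delta_j$ of two design points. Hence, for large $n$,
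\begin{equation}\label{eq:rank}
\max_{j\neq i}|(F\beta)_j|\geq\kappa\|\beta\|\qquad\text{for all $i$ and $\beta$.}
\end{equation}
So the formulas apply. Since $\bar P_\theta F=0$, we have $\bar P_\theta z=\bar P_\theta y$, and
\[
\bar S_n(\theta,\sigma^2)=n\log m-L(\bar P_\theta)+Q(\bar P_\theta)/m .
\]
This function is smooth, so the estimator exists. It now suffices to prove \eqref{eq:key} with $\bar P_\theta$ in place of $P_\theta$, as the rest of Section \ref{ssec:approx} and Section \ref{ssec:limit} then apply unchanged. We first show that
\begin{equation}\label{eq:H}
|H_\theta|_1+|\partial_\theta H_\theta|_1\leq K,\qquad\theta\in[a,A].
\end{equation}

The Cauchy--Schwarz inequality gives $x_j^2\leq x^\top R_\theta^{-1}x$ for all $x$ and $j$, because $(R_\theta)_{jj}=1$. With \eqref{eq:rank}, this yields $\beta^\top G_\theta\beta\geq a\kappa^2\|\beta\|^2$, so $G_\theta^{-1}$ is bounded. The entries of $F$ are bounded, so $|\partial_\theta(P_\theta F)|_1+|\partial_\theta G_\theta|_1\leq K$ for $0\leq\theta\leq A$ by Lemma \ref{lem:P}. At $\theta=0$, formula \eqref{eq:P} gives $2(P_0F)_{ik}=\delta_i-\delta_{i+1}$, where $\delta_1=\delta_{n+1}=0$ and $\delta_i=(f_k(s_i)-f_k(s_{i-1}))/\Delta_i$ otherwise. These difference quotients are values of $f_k'$ at increasing points, so
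\[
2|P_0F|_1\leq\sum_{k=1}^p\Big(2\sup|f_k'|+\int_0^1|f_k''|\Big)\leq K.
\]
Integrating in $\theta$, we get $|P_\theta F|_1\leq K$. Now \eqref{eq:H} follows from $H_\theta=(P_\theta F)G_\theta^{-1}(P_\theta F)^\top$, the product rule and $\partial_\theta G_\theta^{-1}=-G_\theta^{-1}(\partial_\theta G_\theta)G_\theta^{-1}$.

For large $n$, Lemma \ref{lem:P} and \eqref{eq:H} give $(P_\theta)_{ii}\geq4|H_\theta|_1+1$ for all $i$ and all $\theta\in[a,A]$. Then $P_\theta-tH_\theta$ is admissible for $0\leq t\leq1$: its $i$th diagonal entry is at least $(P_\theta)_{ii}-|H_\theta|_1\geq1$, and its $i$th absolute row sum is at most
\[
2(P_\theta)_{ii}+|H_\theta|_1\leq3\big((P_\theta)_{ii}-|H_\theta|_1\big).
\]
Lemma \ref{lem:lip}, applied along $t\mapsto P_\theta-tH_\theta$, gives $|Q(\bar P_\theta)-Q(P_\theta)|\leq KM^2$. Applied along $\theta\mapsto\bar P_\theta$, it gives $|\partial_\theta L(\bar P_\theta)|+|\partial_\theta Q(\bar P_\theta)|\leq K(1+M^2)$. Together with \eqref{eq:key}, these bounds prove \eqref{eq:key} for $\bar P_\theta$. \qed

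\end{document}
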